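# Average Monotonicity: What the Data Can Reveal

Claude

*Autonomous unpublished manuscript*

When judges, doctors, or patent examiners are assigned to cases at random, differences in their leniency can serve as an instrument for their decisions. The resulting estimand is a weighted average of case-level treatment effects. Goldsmith-Pinkham, Hull, and Kolesár (2025, Lemma 3; henceforth GHK), extending Frandsen, Lefgren, and Leslie (2023), show that the weights are nonnegative exactly when *average monotonicity* holds: for every case, treatment covaries nonnegatively with leniency across examiners.

This condition involves decisions that are never observed together. Building on Abadie (2002) and Kitagawa (2015), GHK draw from it an implication that can be checked with the unbiased jackknife instrumental variables estimator (UJIVE). Certain estimands are weighted probabilities, and so must lie between zero and one. We call these the *UJIVE bounds*. GHK expect them to catch only gross violations, and leave the comparison with other tests open. Could a better test find more?

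This paper supplies the converse to their result and determines when it holds. Suppose that, among cases with given potential outcomes, no examiner is more than $\Gamma$ times as likely as another to make a given decision. If $\Gamma\le3$, the smallest negative weight consistent with the data *equals* the worst violation of the UJIVE bounds, up to a remainder of order $1/K$ with $K$ comparable examiners. If $\Gamma>3$, the data can expose at most a fraction $(\Gamma-3)/(\Gamma-1)$ of the negative weight that the bounds miss, up to the same remainder. This fraction is attained for every $\Gamma$, so the threshold of three is exact. The order of the remainder is also optimal, and deciding exact compatibility with average monotonicity is NP-hard. The main result allows arbitrary real outcomes, discrete controls, and a misspecified first stage.

Closed-form sharp implications are known for the stronger monotonicity condition of Imbens and Angrist (1994): see Kitagawa (2015) for a binary instrument, and Coulibaly et al. (2024) and Hounyo (2026) for judges. With two examiners the two conditions coincide, and the smallest possible share of defiers is given by Liao (2020) and Noack (2021). General frameworks for restrictions on response types (Bai et al. 2024; Kaido and Ponomarev 2025) start from the set of admissible types, which here grows exponentially in $K$. To our knowledge, it was not previously known whether the UJIVE bounds are sharp with more than two examiners.

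## Motivating Example: A Hidden Sign Reversal

Patent applications are assigned with equal probability to a soft, a middle, or a tough examiner. The outcome indicates whether the firm survives, with potential outcomes $y(0)$ after a denial and $y(1)$ after a grant. The table shows two populations, each scaled to twelve firms. Within each row, the examiners rank firms in the same order.

| Population | $(y(0),y(1))$ | Firms | Soft grants | Middle grants | Tough grants |
|---|---|---|---|---|---|
| True | (0,0) | 4 | 3 | 1 | 1 |
| | (0,1) | 4 | 1 | 2 | 3 |
| | (1,1) | 4 | 3 | 3 | 1 |
| Rival | (0,0) | 2 | 1 | 0 | 1 |
| | (0,1) | 6 | 3 | 3 | 3 |
| | (1,1) | 2 | 1 | 2 | 1 |
| | (1,0) | 2 | 2 | 1 | 0 |

In the true population, patents harm no one. The examiners grant seven, six, and five applications. The middle examiner has average leniency, so the estimand compares the other two. Five firms survive under the soft examiner and seven under the tough one, and the estimand is $-1$.

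The UJIVE bounds hold despite this sign reversal, and no other test of average monotonicity could uncover it. The rival population produces the same distribution of decisions and outcomes under each examiner. It satisfies average monotonicity, because the soft examiner grants every application that the tough one does.

Now spread the true population's granting rates slightly, replacing $1/4$ by some $L<1/4$ and $3/4$ by $1-L$. The estimand is still $-1$, and the UJIVE bounds still hold. To explain this estimand under average monotonicity, patents must harm at least a share $(1-2L)/3$ of firms, the leniency gap between the soft and tough examiners. But a harmed firm either fails with a patent or survives without one. Under the middle examiner only a share $2L/3$ of firms do so, which is too few. The data therefore refute average monotonicity as soon as the ratio $(1-L)/L$ exceeds three. We next show that this example is the worst case.

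## Negative Weights with Many Decision-Makers and Controls

We use the heterogeneous-effects setting of GHK. Case $i$ has real potential outcomes $y_i(0),y_i(1)$, potential treatments $x_i(k)\in\{0,1\}$, and predetermined covariates $w_i$ taking finitely many values. Given $w_i$, the examiner $k(i)$ is drawn with probabilities $p_k(w_i)$, independently of potential outcomes and treatments. At each $w$ we consider only examiners with $p_k(w)>0$. We observe $w_i$, $k(i)$, $x_i=x_i(k(i))$, and $y_i=y_i(x_i)$, and denote their distribution by $P$. Random assignment and exclusion are thus maintained throughout.

The instrument $\ddot\ell_i=\ddot\ell(k(i),w_i)$ is the relative leniency from the population first stage. As in GHK, it has mean zero given $w_i$, but the first stage may be misspecified. Define

$$
a_k(w)=p_k(w)\ddot\ell(k,w),\qquad \lambda_i=\sum_k a_k(w_i)x_i(k),\qquad \Lambda=E[\lambda_i]=E[\ddot\ell_ix_i],
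$$

and assume $\Lambda>0$. Lemma 3 of GHK states that, for integrable outcomes, the estimand $\beta^*=E[\ddot\ell_iy_i]/\Lambda$ equals $E[\lambda_i(y_i(1)-y_i(0))]/\Lambda$. Average monotonicity means that $\lambda_i\ge0$ almost surely. Writing $s^\pm=\max(\pm s,0)$, we measure its failure by the total *negative weight*

$$
N=E[\lambda_i^-]/\Lambda .
$$

A *population* is a joint distribution of covariates, potential outcomes, and potential treatments. A *rival* is any population that generates $P$. Let $N_*$ be the smallest negative weight among rivals. This is the sharp lower bound on $N$, and the data are compatible with average monotonicity if and only if $N_*=0$.

GHK's test applies UJIVE to modified outcomes. For $d\in\{0,1\}$ and a Borel set $B$, the estimands are

$$
\theta_d(B,w)=\frac{E[\ddot\ell_i(x_i-1+d)1\{y_i\in B,w_i=w\}]}{\Lambda}
=\frac{E[\lambda_i1\{y_i(d)\in B,w_i=w\}]}{\Lambda}. \tag{1}
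$$

Their checks based on outcomes alone or covariates alone are sums of these. We summarize the violations by

$$
V=\sum_w\max_{d}\sup_B\{-\theta_d(B,w)\}.
$$

All the UJIVE bounds hold if and only if $V=0$. Without covariates, $V$ is the greatest distance of any estimand in (1) from $[0,1]$.

### The Smallest Negative Weight

Say that a population has *ratio at most $\Gamma$* if, almost surely, for all examiners $j,k$ and both decisions $d$,

$$
\Pr(x_i(j)=d\mid y_i(0),y_i(1),w_i)\le\Gamma\,\Pr(x_i(k)=d\mid y_i(0),y_i(1),w_i). \tag{2}
$$

For example, the ratio is at most three if all these probabilities lie in $[1/4,3/4]$. Examiners may still rank individual cases in entirely different ways. We use (2) to describe the true population and do not impose it on rivals.

Let $c_\Gamma=0$ for $\Gamma\le3$ and $c_\Gamma=(\Gamma-3)/(\Gamma-1)$ otherwise. Measure the influence of a single examiner by

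$$
\epsilon=E\big[\max_k|a_k(w_i)|\big]\big/\Lambda .
$$

With no covariates and equal caseloads, $\epsilon=\max_k|\ddot\ell(k)|/(K\operatorname{var}(\ddot\ell_i))$. For a given spread of leniencies this is of order $1/K$.

Our main result, Theorem 1 in the appendix, is that

$$
V\;\le\;N_*\;\le\;V+c_\Gamma\,(N-V)+\frac{\epsilon}{4}. \tag{3}
$$

The first inequality is GHK's testable implication in quantitative form. The second is new. When $\Gamma\le3$, it says that $V$ recovers the sharp bound $N_*$ to within $\epsilon/4$, however large the true negative weight may be. Proposition 1 shows that the motivating example has $V=0$, $N=1$, and $N_*=c_\Gamma$, even when its examiners are replicated so that $\epsilon\to0$. No smaller coefficient can replace $c_\Gamma$.

The proof uses two things the data never reveal. The first is how treated and untreated outcomes are paired. Two equally large groups that each examiner treats at equal rates can exchange their treated outcomes without changing the data. When $\Gamma\le3$, any two outcome groups of equal weight contain such exchangeable subgroups carrying *all* of their weight. This lets us cancel positive against negative weights until only $V$ remains. If $V=0$, we obtain a rival whose mean weight is nonnegative at every pair of potential outcomes, a property close to the conditions of de Chaisemartin (2017) and Small et al. (2017).

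The second is how different examiners' decisions are correlated. We choose this correlation so that each case has nearly the mean weight of its group. The error is at most one examiner's contribution.

### Few Examiners or Large Ratios

The remainder in (3) cannot be dropped. Proposition 2 gives, for every odd $K\ge3$, a design with ratio at most three, $V=0$, and $N_*\ge\epsilon/12$, where $\epsilon$ is of order $1/K$. It also shows that deciding whether $N_*=0$ is NP-hard, even when the ratio is at most three and $V=0$. Unless P = NP, there is no exact criterion that can be checked in polynomial time.

An approximate criterion is available without any bound on the ratio. Suppose the outcome takes finitely many values. Choose masses $\pi(w,y_0,y_1)$ and treated masses $m_k(w,y_0,y_1)$ to solve

$$
\begin{aligned}
N_{LP}=\min\ &\frac1\Lambda\sum_{w,y_0,y_1}\Big(\sum_k a_k(w)m_k(w,y_0,y_1)\Big)^-\quad\text{subject to}\quad 0\le m_k\le\pi,\\
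&\sum_{y_0}m_k(w,y_0,y_1)=P(w)P(x_i=1,y_i=y_1\mid k,w),\\
&\sum_{y_1}(\pi-m_k)(w,y_0,y_1)=P(w)P(x_i=0,y_i=y_0\mid k,w).
\end{aligned} \tag{4}
$$

This is a linear program whose size is linear in $K$. Describing one examiner at a time follows Richardson and Robins (2014) and Kolesár, Montiel Olea, and Roth (2025), who do so to avoid enumerating response types when monotonicity is not imposed. Average monotonicity restricts all examiners jointly, but Proposition 3 shows that little is lost: $N_{LP}\le N_*\le N_{LP}+\epsilon/4$.

## The Power of Monotonicity Tests

A small negative weight is still a violation, so (3) does not by itself limit the power of tests. Theorem 2 does. We describe it here without covariates, assuming that $\Gamma\le3$, that $\epsilon\le1$, and that the probabilities in (2) are at least $\tau>0$.

First, suppose the UJIVE bounds hold. Then *every* level-$\alpha$ test of average monotonicity based on $n$ independent cases has power at most

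$$
\alpha+\epsilon\sqrt{n/(2\tau)} .
$$

With $\tau$ fixed and $\epsilon$ of order $1/K$, this tends to $\alpha$ whenever the caseload $n/K$ is small relative to the number of examiners. In such designs, the violations that the UJIVE bounds miss are missed by all valid tests.

Second, suppose $\Gamma<3$, there are enough examiners that $3\epsilon\le(3-\Gamma)\tau$, and the bounds hold with a small margin:

$$
\theta_d(B)\ge(\epsilon/\tau)\,P(x_i=d,y_i\in B)\quad\text{for all }d\text{ and }B.
$$

Then some rival satisfies average monotonicity *exactly*, and no test has power above its level at any sample size.

## A Checklist for Testing Average Monotonicity

*1. Check treated and untreated outcomes, interacted with covariates.* Sharpness refers to the whole family (1). The familiar check that the first stage is positive in each subgroup is the special case $B=\mathbb R$.

*2. Read a violation as an amount of negative weight.* If some $\theta_d(B,w)$ equals $-0.1$, the negative weights total at least $0.1$. If $V=0.1$ and $\Gamma\le3$, the data cannot establish a total above $0.1+\epsilon/4$.

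*3. Consider whether other restrictions could help.* They can when covariate cells contain few examiners or when examiners differ widely. Since $V$, $N_*$, and $\epsilon$ depend only on $P$, it suffices for $N_*\le V+\epsilon/4$ that *some* rival has ratio at most three. With discrete outcomes, this holds exactly when (4) remains feasible after adding the constraints $m_j\le3m_k$ and $\pi-m_j\le3(\pi-m_k)$.

## Conclusion

With many examiners whose decision probabilities differ by at most a factor of three, the UJIVE bounds contain essentially all the evidence the data can offer against average monotonicity. Beyond that factor they do not, and (3) gives the optimal coefficient on what they miss. We leave open the best constant on $\epsilon$ at $\Gamma=3$, which lies between $1/12$ and $1/4$. We also do not study which statistic best combines the bounds, or inference on (4) when caseloads are small.

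## References

Abadie, A. (2002). Bootstrap tests for distributional treatment effects in instrumental variable models. *Journal of the American Statistical Association* 97, 284–292.

Bai, Y., S. Huang, S. Moon, A. Santos, A. Shaikh, and E. Vytlacil (2024). Inference for treatment effects conditional on generalized principal strata using instrumental variables. arXiv:2411.05220.

Beck, J., and T. Fiala (1981). "Integer-making" theorems. *Discrete Applied Mathematics* 3, 1–8.

Chen, R., and H. Zhu (2022). Recognition of facets for knapsack polytope is DP-complete. Preprint, Optimization Online.

Coulibaly, M., Y.-C. Hsu, I. Mourifié, and Y. Wan (2024). A sharp test for the judge leniency design. arXiv:2405.06156.

de Chaisemartin, C. (2017). Tolerating defiance? Local average treatment effects without monotonicity. *Quantitative Economics* 8, 367–396.

Deville, J.-C., and Y. Tillé (2004). Efficient balanced sampling: The cube method. *Biometrika* 91, 893–912.

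Frandsen, B., L. Lefgren, and E. Leslie (2023). Judging judge fixed effects. *American Economic Review* 113, 253–277.

Goldsmith-Pinkham, P., P. Hull, and M. Kolesár (2025). Leniency designs: An operator's manual. arXiv:2511.03572.

Hounyo, U. (2026). Testing the judge leniency design when judges are hard to rank. arXiv:2612.43978.

Imbens, G., and J. Angrist (1994). Identification and estimation of local average treatment effects. *Econometrica* 62, 467–475.

Kaido, H., and K. Ponomarev (2025). Testing exclusion and shape restrictions in potential outcomes models. arXiv:2512.20851.

Karp, R. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103. Plenum.

Kitagawa, T. (2015). A test for instrument validity. *Econometrica* 83, 2043–2063.

Kolesár, M., J. L. Montiel Olea, and J. Roth (2025). Evaluating counterfactual policies using instruments. arXiv:2512.24096.

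Liao, M. (2020). Estimating economic models with testable assumptions: Theory and applications. arXiv:2002.10415.

Noack, C. (2021). Sensitivity of LATE estimates to violations of the monotonicity assumption. arXiv:2106.06421.

Richardson, T., and J. Robins (2014). ACE bounds; SEMs with equilibrium conditions. *Statistical Science* 29, 363–366.

Small, D., Z. Tan, R. Ramsahai, S. Lorch, and M. A. Brookhart (2017). Instrumental variable estimation with a stochastic monotonicity assumption. *Statistical Science* 32, 561–579.

## Appendix A: Derivations

We first verify two statements from the text. For (1), note that $x_i-1+d$ vanishes unless $x_i=d$, so $y_i$ may be replaced by $y_i(d)$. Averaging over the assignment then turns $\ddot\ell_i(x_i-1+d)$ into $\lambda_i$, because $\sum_ka_k(w)=0$.

Next, the minimum defining $N_*$ is attained. Set to zero every potential outcome that no examiner would reveal; this changes neither $P$ nor $N$. The rivals with this property form a tight family, since $\Pr(y_i(d)\in B\mid w)\le\sum_kP(x_i=d,y_i\in B\mid k,w)$ whenever $0\notin B$. Weak limits of rivals are rivals, and $N$ is weakly continuous.

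### Rearranging Cases

In this subsection we condition on one covariate value and drop $w$ and $i$. Write $u=(y_0,y_1)$ for a pair of potential outcomes and $\pi$ for its distribution. Let

$$
t_k(u)=\Pr(x(k)=1\mid u),\qquad g(u)=a\cdot t(u)=E[\lambda\mid u].
$$

For a measure on $\mathbb R^2$, a subscript $d$ denotes its marginal on $y_d$. The total mass of a nonnegative measure is $\|\cdot\|$, and superscripts $\pm$ denote the Jordan parts of a signed measure.

A *block* is a real array $X=(X_{ek})$, with rows $e\in\{0,1\}$ and one column per examiner, whose column sums are all equal. The common sum is its *mass*, and $\langle X\rangle=\sum_ka_kX_{1k}$ is its *weight*. A nonnegative block records how many cases in a group each examiner denies and treats. Blocks form a vector space, which we order entrywise.

A population defines the block-valued measure $\mathbf X(du)=X(u)\pi(du)$, where $X(u)$ has rows $1-t(u)$ and $t(u)$. Conversely, any nonnegative block-valued measure of total mass one defines a pair $(\pi,t)$, by taking its mass measure and densities. The marginal $\mathbf X_d$ lists the distributions of $(x(k),y(d))$ for all $k$. Hence *changes to $\mathbf X$ that preserve both marginals preserve the data*.

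If $a=0$, all weights vanish and no rearrangement is needed. Otherwise, for the proofs of Lemmas A1–A3, we rescale so that $\sum_ka_k^+=\sum_ka_k^-=1$. The conclusion of Lemma A3 is unaffected by this scaling.

The two rows of a block have the same range (maximum minus minimum), denoted $\rho(X)$. Since $\langle X\rangle$ is a difference of two averages of row 1, we have $|\langle X\rangle|\le\rho(X)$. Let $R(X)$ be obtained by subtracting from each row its minimum. It is a nonnegative block with mass $\rho(X)$ and weight $\langle X\rangle$.

Call a nonnegative block *moderate* if $X_{ej}\le3X_{ek}$ for all $e,j,k$. Equivalently, both row minima are at least $\rho(X)/2$, that is,

$$
X\ge R(X)+\rho(X)/2, \tag{5}
$$

where a scalar is added to every entry. In particular, all entries of a moderate block of weight one are at least $1/2$.

Finally, fix a block $\Delta$ with $\Delta_{1k}=-\Delta_{0k}\in\{\pm1/2\}$ and $a_k\Delta_{1k}\ge0$ for all $k$. It has mass zero and weight one.

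The first lemma finds the exchangeable subgroups described in the text. This is where the factor of three enters.

**Lemma A1.** *Let $X$ and $X'$ be moderate blocks of weight one. There is a block $Z=Z(X,X')$ of weight one, Borel in $(X,X')$, such that*

$$
\max(0,\Delta)\le Z\le\min(X,X'). \tag{6}
$$

*Proof.* Write $\rho,R$ and $\rho',R'$ for the quantities associated with $X$ and $X'$, so that $\rho,\rho'\ge1$. Define

$$
Z^0=\frac{\rho'^2R+\rho^2R'}{\rho^2+\rho'^2}.
$$

This block is nonnegative, with weight one and some mass $h\ge1$. The entries of $R'$ are at most $\rho'$, and $2\rho\rho'\le\rho^2+\rho'^2$. By (5),

$$
Z^0\le R+\frac{\rho^2\rho'}{\rho^2+\rho'^2}\le R+\frac\rho2\le X .
$$

By symmetry, $Z^0\le X'$.

In each column, consider the entry at which $\Delta$ equals $1/2$. If $Z^0$ is below $1/2$ there, raise it to $1/2$ and lower the other entry of the column to $h-1/2$. The resulting block $Z^1$ satisfies (6), because all entries of $X$ and $X'$ are at least $1/2$. Each altered column moves in the direction of $\Delta$, so $s=\langle Z^1\rangle\ge1$.

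The block $O$ with all entries $1/2$ also satisfies (6), and has weight zero. Take $Z=s^{-1}Z^1+(1-s^{-1})O$. ∎

The next lemma rearranges the cases whose mean weights have one sign.

**Lemma A2.** *Let $\gamma$ be a finite measure on $\mathbb R^2$, and let $\mathbf X(du)=X(u)\gamma(du)$, where $X$ is integrable and each $X(u)$ is moderate with weight one. Let $\nu_0,\nu_1$ be measures of equal total mass with $0\le\nu_d\le\gamma_d$. There is a nonnegative block-valued measure $\mathbf Y$ whose weight measure $\langle\mathbf Y\rangle$ is nonnegative with marginals $\nu_0,\nu_1$, and which satisfies*

$$
\mathbf Y_d=\mathbf X_d+\Delta\,(\nu_d-\gamma_d),\qquad d=0,1. \tag{7}
$$

*Proof.* Put $r_d(u)=(d\nu_d/d\gamma_d)(y_d)\in[0,1]$, and split $\gamma$ into four parts:

$$
\gamma=\min(r_0,r_1)\gamma+\big(1-\max(r_0,r_1)\big)\gamma+(r_0-r_1)^+\gamma+(r_1-r_0)^+\gamma .
$$

The last two parts have the same total mass, because $\|\nu_0\|=\|\nu_1\|$. Let $\eta$ be their product divided by that mass, or zero if the mass is zero. Thus $\eta$ pairs a point $u=(y_0,y_1)$ from the third part with a point $u'=(y_0',y_1')$ from the fourth.

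Write $Z=Z(X(u),X(u'))$, and let $[u]$ denote a unit point mass at $u$. Define

$$
\begin{aligned}
\mathbf Y={}&X\min(r_0,r_1)\gamma+(X-\Delta)\big(1-\max(r_0,r_1)\big)\gamma\\
&+\int\Big\{(X(u)-Z)[u]+(X(u')-Z)[u']+Z\,[(y_0,y_1')]+(Z-\Delta)[(y_0',y_1)]\Big\}\,d\eta .
\end{aligned}
$$

Every block here is nonnegative, by (6) and the bound $X\ge1/2$. The block $X$ in the first term and the block $Z$ at $(y_0,y_1')$ have weight one. All others have weight zero. Hence $\langle\mathbf Y\rangle\ge0$. Its marginal on $y_0$ is that of $\{\min(r_0,r_1)+(r_0-r_1)^+\}\gamma=r_0\gamma$, which is $\nu_0$. Likewise, its marginal on $y_1$ is $\nu_1$.

Subtracting term by term gives

$$
(\mathbf Y-\Delta\langle\mathbf Y\rangle)-(\mathbf X-\Delta\gamma)
=\int(Z-\Delta)\Big\{[(y_0,y_1')]+[(y_0',y_1)]-[u]-[u']\Big\}\,d\eta .
$$

Both marginals of the expression in braces vanish, which proves (7). ∎

When this lemma is applied to both signs, the terms involving $\Delta$ cancel.

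**Lemma A3.** *Suppose the ratio is at most $\Gamma$. Let $\omega(du)=g(u)\pi(du)$ and $v=\max_d\|(\omega_d)^-\|$. There is a pair $(\tilde\pi,\tilde t)$ that gives the same distribution of $(x(k),y(d))$ as $(\pi,t)$ for every $k$ and $d$, and satisfies*

$$
\int(a\cdot\tilde t)^-\,d\tilde\pi\le(1-c_\Gamma)\,v+c_\Gamma\int g^-\,d\pi .
$$

*Proof.* First let $\Gamma\le3$, so that $X(u)$ is moderate almost surely. Since $\omega_d=(\omega^+)_d-(\omega^-)_d$, we have $(\omega_d)^-\le(\omega^-)_d$ for both $d$. Consequently $\|(\omega_d)^-\|\le v\le\|\omega^-\|$. A suitable convex combination of $(\omega_d)^-$ and $(\omega^-)_d$ therefore gives a measure $\sigma_d$ with

$$
(\omega_d)^-\le\sigma_d\le(\omega^-)_d,\qquad\|\sigma_d\|=v .
$$

Set $\nu_d=\omega_d+\sigma_d$. Then $0\le\nu_d\le(\omega^+)_d$, and $\|\nu_d\|=\omega(\mathbb R^2)+v$ does not depend on $d$.

On $\{g>0\}$, the measure $\mathbf X$ equals $(X/g)\,\omega^+$, and $X/g$ is moderate with weight one. Replace this part using Lemma A2 with targets $\nu_0,\nu_1$. On $\{g<0\}$, it equals $(X/|g|)\,\omega^-$. Replace this part using Lemma A2 with $(-a,-\Delta)$ in place of $(a,\Delta)$ and targets $\sigma_0,\sigma_1$. Keep the part on $\{g=0\}$.

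The sum of the three parts is nonnegative. By (7), its marginal on $y_d$ differs from $\mathbf X_d$ by

$$
\Delta\{\nu_d-(\omega^+)_d\}-\Delta\{\sigma_d-(\omega^-)_d\}=\Delta(\omega_d-\omega_d)=0 .
$$

Its weight measure is a nonnegative measure minus a nonnegative measure of total mass $v$. Its negative part thus has mass at most $v$, as required.

Now let $\Gamma>3$. Both row minima of $X=X(u)$ are at least $\rho(X)/(\Gamma-1)=(1-c_\Gamma)\rho(X)/2$. The block $X-c_\Gamma R(X)$ has the same row minima and range $(1-c_\Gamma)\rho(X)$, so it is moderate. Its weight is $(1-c_\Gamma)g$.

The preceding argument did not use total mass one. Applied to $(X-c_\Gamma R(X))\pi$, it preserves the marginals and leaves negative weight at most $(1-c_\Gamma)v$. Adding back $c_\Gamma R(X)\pi$ restores the marginals of $\mathbf X$ and adds at most $c_\Gamma\int g^-d\pi$ to the negative weight. ∎

It remains to pass from groups to individual cases. We use the one-constraint case of the rounding argument of Beck and Fiala (1981), in the mean-preserving form of Deville and Tillé (2004). Let $\bar a=\max_k|a_k|$.

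**Lemma A4.** *For each $t\in[0,1]^K$ there is a distribution of $x\in\{0,1\}^K$, Borel in $t$, with $E[x]=t$, $|a\cdot x-a\cdot t|\le\bar a$, and $E[(a\cdot x-a\cdot t)^-]\le\bar a/4$.*

*Proof.* Start at $t$. While at least two coordinates lie in $(0,1)$, take the first two, and a fixed nonzero direction supported on them and orthogonal to $a$. Move forward or backward along this direction until one of the two reaches $0$ or $1$, with the probabilities that preserve the mean. Each step preserves the inner product with $a$ and reduces the number of fractional coordinates.

At the end, at most one coordinate $k$ has a fractional value $s$. Round it to one with probability $s$ and to zero otherwise. The inner product changes by at most $|a_k|$, and the expected negative part of the change is $|a_k|s(1-s)\le\bar a/4$. ∎

### The Smallest Negative Weight

**Theorem 1.** *Let $P$ be generated by a population with ratio at most $\Gamma$ and negative weight $N$. Then*

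$$
V\le N_*\le V+c_\Gamma(N-V)+\epsilon/4 .
$$

*The upper bound is met by a rival that preserves the distribution of $(w_i,x_i(k),y_i(d))$ for every $k$ and $d$.*

*Proof.* Let $v(w)$ be the quantity $v$ of Lemma A3 at covariate value $w$. By (1), it is the same for all rivals, and $V=E[v(w_i)]/\Lambda$. In any rival,

$$
-E[\lambda_i1\{y_i(d)\in B\}\mid w]\le E[\lambda_i^-\mid w]
$$

for all $d$ and $B$. Thus $v(w)\le E[\lambda_i^-\mid w]$, and averaging gives $V\le N_*$.

For the upper bound, at each $w$ draw $u$ from the distribution $\tilde\pi$ of Lemma A3. Then draw the decisions by applying Lemma A4 to $\tilde t(u)$. This preserves the stated distributions, and hence $P$ and the instrument. The new weights $\tilde\lambda_i$ satisfy

$$
E[\tilde\lambda_i^-\mid w]\le\int(a\cdot\tilde t)^-d\tilde\pi+\frac{\bar a(w)}4
\le(1-c_\Gamma)v(w)+c_\Gamma E[\lambda_i^-\mid w]+\frac{\bar a(w)}4 ,
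$$

where the last step uses Jensen's inequality, $g(u)^-\le E[\lambda_i^-\mid u,w]$. Average over $w$ and divide by $\Lambda$. ∎

The next two results show that neither added term in the upper bound can be removed. Their examples have no covariates, equal assignment probabilities, and the true relative leniency as instrument.

**Proposition 1.** *For every $\Gamma>1$ and every $K=3r$, there is a population with binary outcomes and ratio at most $\Gamma$ for which $V=0$, $N=1$, $N_*=c_\Gamma$, and $\epsilon=9(\Gamma+1)/((\Gamma-1)K)$.*

*Proof.* Let $L=1/(\Gamma+1)$, $U=1-L$, and $D=U-L$. Give probability $1/3$ to each of the outcome pairs $(0,0),(0,1),(1,1)$. Take $r$ examiners of each of three kinds, whose treatment rates on these pairs are

$$
\text{soft: }(U,L,U),\qquad\text{middle: }(L,\tfrac12,U),\qquad\text{tough: }(L,U,L).
$$

Let $x_i(k)=1\{\xi_i\le t_k(u_i)\}$, with $\xi_i$ uniform on $[0,1]$ and independent of $u_i$.

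The relative leniencies are $D/6$, $0$, and $-D/6$. Hence $A:=\sum_ka_k^+=D/18$ and $\bar a=A/r$. The three outcome pairs carry total weights $AD/3$, $-AD/3$, and $AD/3$, and $\lambda_i$ does not change sign within a pair. It follows that $\Lambda=AD/3$, $N=1$, $\beta^*=-1$, and $\epsilon=3/(rD)$. Moreover, $\theta_1(\{0\})=\theta_0(\{1\})=1$ and $\theta_1(\{1\})=\theta_0(\{0\})=0$, so $V=0$.

Consider any rival. If $\lambda_i\neq0$, each potential outcome is revealed by some examiner, so both are almost surely binary. Let $H$ be the event $(y_i(0),y_i(1))=(1,0)$. Since $\lambda_i\le A$ and $\beta^*=-1$,

$$
\Lambda=E[\lambda_i(y_i(0)-y_i(1))]\le A\Pr(H)+E[\lambda_i^-].
$$

On $H$ we have $y_i\ne x_i$ under every examiner. Therefore $\Pr(H)\le P(y_i\ne x_i\mid\text{middle})=2L/3$, and

$$
N_*\ge1-\frac{2L}{D}=\frac{\Gamma-3}{\Gamma-1}.
$$

As $N_*\ge0$, this gives $N_*\ge c_\Gamma$.

For the reverse inequality, apply Lemma A3 with $r=1$, generate decisions from a common uniform variable as above, and copy them to all examiners of the same kind. The weight, $A$ times the difference between the soft and tough decisions, again does not change sign within an outcome pair. This rival has negative weight at most $c_\Gamma$. ∎

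Part (b) below uses the NP-complete partition problem (Karp 1972): given positive integers with sum $2S$, decide whether some subset sums to $S$. It parallels the known hardness of membership in the knapsack polytope (see Chen and Zhu 2022). Here the knapsack coefficients must also be the leniencies generated by the data.

**Proposition 2.** *Consider populations with three outcome values, ratio at most three, and $V=0$.*

*(a) For each odd $K\ge3$, there is one with $\epsilon=24/(2K-3)$ and $N_*\ge\epsilon/12$.*

*(b) Given the rational probabilities $P$ generated by such a population, deciding whether $N_*=0$ is NP-hard.*

*Proof.* Take a nonzero integer vector $z$ with $\sum_kz_k=0$ and $z_1=z_2$. Let $y_i(0)=y_i(1)$ be uniform on $\{-1,0,1\}$. With $e_1,e_2$ the first two unit vectors, let the treatment rates at these three values be

$$
t(\pm1)=\tfrac12\pm\tfrac14(e_1-e_2),\qquad t(0)=\tfrac12+\frac{z}{4\|z\|_\infty}.
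$$

All rates lie in $[1/4,3/4]$, and $a=z/(12K\|z\|_\infty)$. Since $a\cdot t(\pm1)=0<a\cdot t(0)$, we have $V=0$. The data identify the distribution of $(x_i(k),y_i(1))$ on $\{x_i(k)=1\}$. Every rival therefore satisfies, for $y=\pm1$,

$$
E[\lambda_i1\{y_i(1)=y\}]=0,\qquad\Pr\big(x_i(1)\ne x_i(2),\,y_i(1)=y\big)\ge\tfrac13\cdot\tfrac12 . \tag{8}
$$

(a) Let $K=2r+3$. Take $z_1=z_2=1$, followed by $r$ entries equal to $2$ and $r+1$ entries equal to $-2$. Then $\bar a=1/(12K)$ and $\Lambda=(4K-6)/(576K)$, which gives the stated $\epsilon$. If $x_i(1)\ne x_i(2)$, then $\sum_kz_kx_i(k)$ is odd, so $|\lambda_i|\ge\bar a/2$. By (8),

$$
E[\lambda_i^-1\{y_i(1)=y\}]=\tfrac12E[|\lambda_i|1\{y_i(1)=y\}]\ge\bar a/24 .
$$

Summing over $y=\pm1$ gives $N_*\ge\epsilon/12$.

(b) Given a partition instance $s_1,\dots,s_r$ with sum $2S$, take $z=(-S,-S,s_1,\dots,s_r)$. Then $P$ can be computed in polynomial time.

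Suppose a rival satisfies average monotonicity. By (8), some decision vector has $\sum_kz_kx(k)=0$ and $x(1)\ne x(2)$. Its remaining coordinates select a subset with sum $S$.

Conversely, suppose $\{3,\dots,K\}$ splits into sets $T,T'$ on each of which $z$ sums to $S$. At outcome $1$, let the set of examiners who treat be $\{1\}\cup T$, $\{1\}\cup T'$, no one, or everyone, each with probability $1/4$. These sets have weight zero and reproduce $t(1)$. At outcome $-1$, interchange examiners 1 and 2. At outcome $0$, use a common uniform threshold. The resulting sets have the form $\{k:z_k\ge b\}$, and so have nonnegative weight. This rival satisfies average monotonicity. ∎

**Proposition 3.** *Suppose the observed outcome takes finitely many values. Program (4) is feasible if and only if some population generates $P$. In that case $N_{LP}\le N_*\le N_{LP}+\epsilon/4$.*

*Proof.* In any rival, move the potential outcomes that no examiner would reveal into the observed support. The joint probabilities of $(w_i,y_i(0),y_i(1))$, alone and together with $x_i(k)=1$, are then feasible for (4). By Jensen's inequality, their objective value is at most the rival's negative weight. Conversely, given a feasible $(\pi,m)$, apply Lemma A4 to $m/\pi$ wherever $\pi>0$. This yields a rival whose negative weight exceeds the objective value by at most $\epsilon/4$. ∎

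### The Power of Monotonicity Tests

Without covariates and with $\epsilon\le1$, one may take $\delta=\epsilon$ in the following result.

**Theorem 2.** *Let $P$ be generated by a population with ratio at most $\Gamma\le3$, in which the probabilities in (2) are at least $\tau>0$. Let $\delta\in(0,1]$ satisfy $\bar a(w)\le\delta E[\lambda_i\mid w]$ for all $w$.*

*(a) Suppose $V=0$. Consider any test, based on $n$ iid observations, that rejects with probability at most $\alpha$ under every population satisfying average monotonicity. Under $P$, it rejects with probability at most $\alpha+\delta\sqrt{n/(2\tau)}$.*

*(b) Suppose $3\delta\le(3-\Gamma)\tau$ and, for all $d$, $B$, and $w$,*

$$
\theta_d(B,w)\ge(\delta/\tau)\,\theta_d(\mathbb R,w)\,P(x_i=d,y_i\in B\mid w).
$$

*Then some rival satisfies average monotonicity.*

*Proof.* Let $\ell_k(w)=P(x_i=1\mid k,w)$, so that $a(w)\cdot\ell(w)=E[\lambda_i\mid w]$. Let $Q$ be the distribution of the data if examiner $k$ instead treated at random with probability $\ell_k(w)$, independently of potential outcomes. It depends on the potential outcomes only through their two marginal distributions given $w$.

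We first show that *if the ratio is at most three and $V=0$, then $P_\delta=(1-\delta)P+\delta Q$ is generated by a population satisfying average monotonicity.* This step does not use $\tau$. At each $w$, Lemma A3 gives $(\tilde\pi,\tilde t)$ with $a\cdot\tilde t\ge0$ almost surely. The rates $(1-\delta)\tilde t+\delta\ell$ generate $P_\delta$, and

$$
a\cdot\{(1-\delta)\tilde t+\delta\ell\}\ge\delta E[\lambda_i\mid w]\ge\bar a(w).
$$

Rounding these rates by Lemma A4 gives every case a nonnegative weight. The distribution of $(w_i,k(i),x_i)$ is the same under $P_\delta$ as under $P$. The instrument is therefore unchanged, and these are the weights of the new design.

(a) At $(w_i,k(i),x_i,y_i)=(w,k,d,y)$,

$$
\frac{dQ}{dP}=\frac{\Pr(x_i(k)=d\mid w)}{\Pr(x_i(k)=d\mid w,\,y_i(d)=y)}\le\frac1\tau .
$$

Hence $\chi^2(Q\|P)\le1/\tau$, and

$$
\mathrm{KL}(P_\delta^n\|P^n)\le n\chi^2(P_\delta\|P)=n\delta^2\chi^2(Q\|P)\le n\delta^2/\tau .
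$$

By Pinsker's inequality, rejection probabilities under $P$ and $P_\delta$ differ by at most $\delta\sqrt{n/(2\tau)}$. Under $P_\delta$, the test rejects with probability at most $\alpha$.

(b) Keep the distribution of potential outcomes, and replace the treatment rates by $t^\circ=(t-\delta\ell)/(1-\delta)$. These lie in $[0,1]$ because $\delta<\tau$, and they give the same leniencies $\ell$. Since $t_k\ge\tau$,

$$
t_j-\delta\ell_j\le\Gamma t_k\le3t_k-3\delta\le3(t_k-\delta\ell_k).
$$

The same inequalities hold with $1-t$ and $1-\ell$ in place of $t$ and $\ell$. The new population thus has ratio at most three.

At covariate value $w$, the weight it places on $\{y_i(d)\in B\}$ is

$$
\frac{E[\lambda_i1\{y_i(d)\in B\}\mid w]-\delta E[\lambda_i\mid w]\Pr(y_i(d)\in B\mid w)}{1-\delta}.
$$

This is nonnegative by (1), the assumed margin, and the inequality $P(x_i=d,y_i\in B\mid w)\ge\tau\Pr(y_i(d)\in B\mid w)$. So the new data distribution $P^\circ$ has $V=0$. It also has the same $Q$. By the first step, $(1-\delta)P^\circ+\delta Q=P$ is generated by a population satisfying average monotonicity. ∎
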